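\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sphere}{{\mathbb S^{d-1}}}
\newcommand{\RP}{{\mathbb{RP}^{d-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Lifting question}
\numberwithin{equation}{section}

\title{A short proof of the optimal $BV$ lifting estimates\\ for $\RP$-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignat and Lamy showed that every $BV$ map into $\RP$ can be lifted to a $BV$ map into $\sphere$, with optimal estimates in geodesic and in Euclidean distance. We give a short proof of their theorems, with the same constants and on arbitrary open sets. It combines two elementary facts: a random hyperplane separates two unit vectors with probability proportional to their angle, and directional variations are limits of integrals of difference quotients.
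\end{abstract}

\section{Introduction}\label{s:intro}

Let $d\geq 2$, and write $[n]=\{\pm n\}\in\RP$ for the line spanned by $n\in\sphere$. Given an open set $\Omega\subset\R^N$, $N\geq1$, a \emph{lifting} of $u\colon\Omega\to\RP$ is a measurable map $n\colon\Omega\to\sphere$ with $[n]=u$ a.e. In models of nematic liquid crystals, $u$ is the field of molecular axes and $n$ is a way of orienting it.

\begin{question*}
Which bounds on $u$ are inherited by a well-chosen lifting?
\end{question*}

Sobolev bounds can be lost, because a defect may force every lifting to jump \cite{BZ,BC}. Bounds in $BV$ survive. For phases of $\mathbb S^1$-valued maps, the optimal estimate is due to D\'avila and Ignat \cite{DI}, with another proof by Merlet \cite{M}. For $\RP$, after a partial result of Bedford \cite{B}, existence and optimal estimates were obtained by Ignat and Lamy \cite{IL}. Canevari and Orlandi \cite{CO} later treated all closed target manifolds, and Conti, Crismale, Garroni and Malusa \cite{CCGM} gave a simpler argument for finite quotients of $O(d)$. These two works do not provide optimal constants. The purpose of this note is to simplify the proof of the main results of \cite{IL}, which are Theorems 1.2, 1.6 and 1.7 in the arXiv numbering.

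We denote by $|\cdot|$ the Euclidean norm of vectors and matrices, and by $\dist$ the geodesic distance. Thus $\dist(p,q)$ is the angle $\theta\in[0,\pi]$ between $p,q\in\sphere$. As in \cite{IL}, we identify $[p]$ with the matrix $\frac1{\sqrt2}\,p\otimes p$, so that
\[
\dist([p],[q])=\min(\theta,\pi-\theta),\qquad \big|[p]-[q]\big|=\sin\theta .
\]
A map $v\in L^1_{loc}(\Omega;\R^D)$ is in $BV$ if $Dv$ is a finite measure. We then write $Dv=\nabla v\,dx+D^sv$, where the singular part $D^sv=D^cv+D^jv$ is the sum of the Cantor and jump parts. The symbols $da$ and $d\omega$ stand for the uniform \emph{probability} measures on $\sphere$ and $\mathbb S^{N-1}$, and $K_N=\int|\omega_1|\,d\omega$.

\begin{theorem}\label{t:exist}
Every $u\in BV(\Omega;\RP)$ has a lifting in $BV(\Omega;\sphere)$. If $\Omega$ is bounded and Lipschitz, and $n_0\in L^1(\partial\Omega;\sphere)$ lifts the trace of $u$, then the lifting can be chosen with trace $n_0$.
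\end{theorem}

\subsection{Jumps measured by the geodesic distance}

Fix radial mollifiers $\rho_\eps\geq0$ with $\int_{\R^N}\rho_\eps(|z|)\,dz=1$ and $\int_{|z|>h}\rho_\eps(|z|)\,dz\to0$ as $\eps\to0$, for every $h>0$. For $v$ with values in $\mathcal N=\sphere$ or $\RP$, the intrinsic energy used in \cite{IL} is
\[
|v|_{BV,\mathcal N}=\liminf_{\eps\to0}E_\eps(v)\in[0,\infty],\qquad
E_\eps(v)=\iint_{\Omega\times\Omega}\frac{\dist(v(x),v(y))}{|x-y|}\,\rho_\eps(|x-y|)\,dx\,dy .
\]

\begin{theorem}\label{t:geod}
Every $u\in BV(\Omega;\RP)$ has a lifting $n\in BV(\Omega;\sphere)$ with
\[
|n|_{BV,\sphere}\leq 2\,|u|_{BV,\RP}.
\]
For $N\geq2$ the constant $2$ cannot be lowered.
\end{theorem}

To show that $2$ is optimal, we use the following formula of Crofton type, in which $\Per(A;\Omega)=|D\mathbf 1_A|(\Omega)$.

\begin{proposition}\label{p:crofton}
If $\Omega$ is convex and $w\colon\Omega\to\sphere$ is measurable, then
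\[
|w|_{BV,\sphere}=\pi K_N\int\Per\big(\{a\cdot w\geq0\};\Omega\big)\,da .
\]
\end{proposition}

\subsection{Jumps measured by the Euclidean distance}

For a matrix $A$ with $N$ columns, set
\begin{equation}\label{e:norm}
\|A\|=\frac1{K_N}\int|A\omega|\,d\omega,\qquad\text{and let}\qquad
\kappa=\max\big\{\|A\|:\ A\in\R^{(d-1)\times N},\ |A|=1\big\}.
\end{equation}
If $A$ has rank one, then $\|A\|=|A|$. Hence $\kappa\geq1$, with equality if $d=2$ or $N=1$.

\begin{theorem}\label{t:eucl}
Every $u\in BV(\Omega;\RP)$ has a lifting $n\in BV(\Omega;\sphere)$ with
\begin{equation}\label{e:eucl}
|Dn|(\Omega)\leq\Big(1+\frac2\pi\Big)\big(|D^cu|(\Omega)+|D^ju|(\Omega)\big)+\Big(1+\frac2\pi\,\kappa\Big)\int_\Omega|\nabla u|\,dx .
\end{equation}
In particular, if $d=2$ then $|Dn|(\Omega)\leq(1+\frac2\pi)|Du|(\Omega)$, and for $N\geq2$ this constant cannot be lowered.
\end{theorem}

The number $1+\frac2\pi\kappa$ is exactly the constant $C^a(N,d)$ of \cite{IL}; see Remark~\ref{r:constant}.

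\subsection{Comparison with the original proof}

We keep the liftings of \cite{IL}, which orient $u$ towards a random hemisphere. The idea of averaging over the cut comes from \cite{DI}, and that of averaging at two points at a time from \cite{M}. The extremal example and the boundary argument are also those of \cite{IL}. The simplification lies in the following three places.
\begin{itemize}
\item For the Euclidean estimate, \cite{IL} truncates the lifting, applies the $BV$ chain rule, and averages the absolutely continuous, Cantor and jump parts separately. We prove a single inequality for difference quotients (Proposition~\ref{p:dir}). An averaged form of it appears in \cite[Proposition~4.3]{IL} as a companion result. Our main observation is that it already implies \eqref{e:eucl}, with no loss in the constants, because the absolutely continuous parts of $n$ and $u$ cancel.
\item The optimality of $2$ is deduced in \cite{IL} from a general representation formula for the intrinsic energy, whose proof draws on both appendices of that paper. Proposition~\ref{p:crofton} replaces it and takes a few lines.
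\item The basic average is computed in \cite{IL} by solving a functional equation for the Haar measure of $SO(d)$. It is the classical hyperplane separation probability, familiar from the rounding method of Goemans and Williamson \cite{GW}, and can be read off a circle.
\end{itemize}
No result of \cite{IL} is used in the proofs. Like \cite{IL}, we use Alberti's rank-one theorem, but here it is needed only for \eqref{e:eucl}.

Section~\ref{s:optim} treats optimality. Section~\ref{s:geod} constructs the liftings and proves Theorem~\ref{t:exist} and the geodesic estimate. Section~\ref{s:eucl} proves the Euclidean estimate, and Appendix~\ref{a:crofton} proves Proposition~\ref{p:crofton}.

\section{Optimality of the constants}\label{s:optim}

Let $N,d\geq2$. Take $\Omega=\mathbb D\times(0,1)^{N-2}$, where $\mathbb D$ is the unit disc, with coordinates $(re^{i\phi},y)$. View $\mathbb S^1$ as a great circle of $\sphere$ and let
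\[
u=[e^{i\phi/2}].
\]
Then $u\in W^{1,1}$ and $|\nabla u|=1/(2r)$, so $|Du|(\Omega)=\pi$. If $\Var_{r,y}(v)$ denotes the essential variation of a map $v\in L^1(\Omega;\R^D)$ along the circle with given $(r,y)$, then
\begin{equation}\label{e:slice}
|Dv|(\Omega)\geq\iint\Var_{r,y}(v)\,dr\,dy .
\end{equation}
For smooth $v$ this follows from $|\nabla v|\geq|\partial_\phi v|/r$. The general case follows by strict approximation \cite[Theorem~3.9]{AFP} and lower semicontinuity.

Let $n$ be any $BV$ lifting of $u$. By \eqref{e:slice}, on almost every circle $n=\sigma(\phi)e^{i\phi/2}$, where $\sigma\colon\R\to\{\pm1\}$ has locally finite variation and $\sigma(\phi+2\pi)=-\sigma(\phi)$. So $\sigma$ is piecewise constant but not constant. Along the circle, $n$ therefore turns at angular speed $1/2$ and jumps at least once, from some vector $p$ to $-p$.

\paragraph{The geodesic case.}
For every $a$ not orthogonal to $p$, the indicator of $\{a\cdot n\geq0\}$ changes value at this jump. Its variation around the closed circle is then at least $2$. By \eqref{e:slice}, Tonelli's theorem and Proposition~\ref{p:crofton},
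\[
|n|_{BV,\sphere}\geq2\pi K_N .
\]
Now let $w=e^{i\phi}$. For almost every $a$, the set $\{a\cdot w\geq0\}$ is a half-cylinder with perimeter $2$ in $\Omega$, so $|w|_{BV,\sphere}=2\pi K_N$. Since $\dist(u(x),u(x'))=\frac12\dist(w(x),w(x'))$, we get $|u|_{BV,\RP}=\pi K_N$. Hence $|n|_{BV,\sphere}\geq2|u|_{BV,\RP}>0$.

\paragraph{The Euclidean case.}
On almost every circle $\Var_{r,y}(n)\geq\pi+2$. By \eqref{e:slice},
\[
|Dn|(\Omega)\geq\pi+2=\Big(1+\frac2\pi\Big)|Du|(\Omega).
\]

\section{The geodesic estimate. Proof of Theorems \ref{t:exist} and \ref{t:geod}}\label{s:geod}

For $a,p\in\sphere$, let $s_a(p)=1$ if $a\cdot p\geq0$ and $s_a(p)=-1$ otherwise. Put $F_a(p)=s_a(p)\,p$. Fix any Borel lifting $m$ of $u\in BV(\Omega;\RP)$, for instance the one whose first nonzero coordinate is positive, and define
\[
n_a(x)=F_a(m(x)).
\]
Each $n_a$ is a lifting of $u$, and $(a,x)\mapsto n_a(x)$ is Borel.

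\begin{lemma}\label{l:two}
For all $p,q\in\sphere$,
\begin{align}
\int\mathbf 1_{\{s_a(p)\neq s_a(q)\}}\,da&=\frac1\pi\dist(p,q),\label{e:sep}\\
\int\dist(F_a(p),F_a(q))\,da&\leq2\dist([p],[q]),\label{e:twog}\\
\int|F_a(p)-F_a(q)|\,da&\leq\Big(1+\frac2\pi\Big)\big|[p]-[q]\big|.\label{e:twoe}
\end{align}
\end{lemma}

For $v\in L^1_{loc}(\Omega;\R^D)$ and $\omega\in\mathbb S^{N-1}$, the variation of $v$ in direction $\omega$ is
\[
|D_\omega v|(\Omega)=\sup\Big\{\int_\Omega v\cdot\partial_\omega\varphi\,dx:\ \varphi\in C^1_c(\Omega;\R^D),\ |\varphi|\leq1\Big\}\in[0,\infty].
\]

\begin{proposition}\label{p:dir}
For every $\omega\in\mathbb S^{N-1}$,
\begin{equation}\label{e:dir}
\int|D_\omega n_a|(\Omega)\,da\leq\Big(1+\frac2\pi\Big)|D_\omega u|(\Omega).
\end{equation}
In particular, $n_a\in BV(\Omega;\sphere)$ for almost every $a$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:geod}]
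By \eqref{e:twog} and Tonelli's theorem, $\int E_\eps(n_a)\,da\leq2E_\eps(u)$. Choose $\eps_j\to0$ with $E_{\eps_j}(u)\to|u|_{BV,\RP}$. Fatou's lemma gives
\[
\int\liminf_{j\to\infty}E_{\eps_j}(n_a)\,da\leq2|u|_{BV,\RP}.
\]
So $|n_a|_{BV,\sphere}\leq2|u|_{BV,\RP}$ for a set of $a$ of positive measure, and almost all of these $n_a$ are in $BV$ by Proposition~\ref{p:dir}. Optimality was shown in Section~\ref{s:optim}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:two}]
Let $\theta=\dist(p,q)$, and project $a$ orthogonally onto a plane containing $p$ and $q$. The direction of the projection is uniformly distributed on the unit circle of that plane. The signs $s_a(p)$ and $s_a(q)$ differ on two opposite arcs of length $\theta$, which proves \eqref{e:sep}.

Consequently, the angle between $F_a(p)$ and $F_a(q)$ is $\theta$ with probability $1-\theta/\pi$, and $\pi-\theta$ with probability $\theta/\pi$. Its mean is $\frac2\pi\theta(\pi-\theta)\leq2\min(\theta,\pi-\theta)$, which is \eqref{e:twog}. With $f(t)=t/\sin t$ and $f(0)=1$, the mean chord length is
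\[
\Big(1-\frac\theta\pi\Big)\,2\sin\frac\theta2+\frac\theta\pi\,2\cos\frac\theta2
=\frac2\pi\Big[f\Big(\frac\theta2\Big)+f\Big(\frac{\pi-\theta}2\Big)\Big]\sin\theta .
\]
The function $f$ is convex on $[0,\pi/2]$, because $(\log f)''=1/\sin^2t-1/t^2\geq0$. The bracket is therefore largest at $\theta=0$ and $\theta=\pi$, where it equals $1+\pi/2$. This proves \eqref{e:twoe}.
\end{proof}

To prove Proposition~\ref{p:dir} we need a standard fact about difference quotients. For $h>0$, let $\Omega_{h,\omega}$ be the open set of points $x$ with $[x,x+h\omega]\subset\Omega$, and put
\[
\Delta_{h,\omega}(v)=\frac1h\int_{\Omega_{h,\omega}}|v(x+h\omega)-v(x)|\,dx .
\]

\begin{lemma}\label{l:diff}
For $v\in L^1_{loc}(\Omega;\R^D)$ we have $\Delta_{h,\omega}(v)\leq|D_\omega v|(\Omega)$, and $\Delta_{h,\omega}(v)\to|D_\omega v|(\Omega)$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^1(\Omega_{h,\omega};\R^D)$ with $|\varphi|\leq1$, and set $\varphi_h(x)=\int_0^1\varphi(x-th\omega)\,dt$. Then $\varphi_h\in C^1_c(\Omega;\R^D)$, $|\varphi_h|\leq1$, and
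\[
\int\varphi(x)\cdot\frac{v(x)-v(x+h\omega)}h\,dx=\int v\cdot\partial_\omega\varphi_h\,dx .
\]
Taking the supremum over $\varphi$ gives the inequality. Conversely, a fixed $\varphi\in C^1_c(\Omega;\R^D)$ with $|\varphi|\leq1$ is admissible for all small $h$. Letting $h\to0$ in the same identity gives $\int v\cdot\partial_\omega\varphi\,dx\leq\liminf_{h\to0}\Delta_{h,\omega}(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dir}]
By \eqref{e:twoe} and Tonelli's theorem,
\[
\int\Delta_{h,\omega}(n_a)\,da\leq\Big(1+\frac2\pi\Big)\Delta_{h,\omega}(u).
\]
Let $h\to0$ and apply Lemma~\ref{l:diff} and Fatou's lemma. This gives \eqref{e:dir}, and it also shows that $|D_\omega n_a|(\Omega)$ is measurable in $(a,\omega)$. For the last assertion, take $\omega=e_1,\dots,e_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Proposition~\ref{p:dir} provides a $BV$ lifting $n$. Suppose that $\Omega$ is bounded and Lipschitz. The trace $Tv$ of a $BV$ map $v$ is characterized by $r^{-N}\int_{\Omega\cap B_r(x)}|v-Tv(x)|\,dy\to0$ as $r\to0$, for $\h^{N-1}$-a.e.\ $x\in\partial\Omega$ \cite[Theorem~3.87]{AFP}. Hence $[Tn]=Tu=[n_0]$, and $g=n_0\cdot Tn$ takes values in $\{\pm1\}$.

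By Gagliardo's theorem \cite{G}, every function in $L^1(\partial\Omega)$ is the trace of a function in $W^{1,1}(\Omega)$. Let $\psi$ be such an extension of $g$. By the coarea formula, $\sigma=2\cdot\mathbf 1_{\{\psi>t\}}-1$ is in $BV$ for some $t\in(-1,1)$. Since $|\sigma-g(x)|\leq2|\psi-g(x)|/(1-|t|)$, we have $T\sigma=g$. The product $\sigma n$ of two bounded $BV$ maps is a $BV$ lifting of $u$, and its trace is $g\,Tn=n_0$.
\end{proof}

\section{The Euclidean estimate. Proof of Theorem \ref{t:eucl}}\label{s:eucl}

Let $v\in BV(\Omega;\R^D)$, with polar decomposition $Dv=A\,|Dv|$. Then $|D_\omega v|=|A\omega|\,|Dv|$. Alberti's theorem \cite{A} (see \cite{MV} for a short proof) states that $A$ has rank one $|D^sv|$-almost everywhere. With the notation \eqref{e:norm}, it follows that
\begin{equation}\label{e:avg}
\frac1{K_N}\int|D_\omega v|(\Omega)\,d\omega=\int_\Omega\|A\|\,d|Dv|=\int_\Omega\|\nabla v\|\,dx+|D^sv|(\Omega).
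\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:eucl}]
Integrate \eqref{e:dir} in $\omega$ and use \eqref{e:avg}. We find $a$ such that $n=n_a$ is in $BV$ and
\begin{equation}\label{e:key}
\int_\Omega\|\nabla n\|\,dx+|D^sn|(\Omega)\leq\Big(1+\frac2\pi\Big)\Big(\int_\Omega\|\nabla u\|\,dx+|D^su|(\Omega)\Big).
\end{equation}
Almost everywhere, the density $\nabla v$ of a $BV$ map is its approximate differential, which obeys the usual product rule \cite[Proposition~3.71 and Theorem~3.83]{AFP}. Differentiating $|n|^2=1$ and $u=\frac1{\sqrt2}n\otimes n$, we get, almost everywhere and for all $\omega$,
\[
n\cdot(\nabla n)\omega=0,\qquad
|(\nabla u)\omega|=\tfrac1{\sqrt2}\,\big|(\nabla n)\omega\otimes n+n\otimes(\nabla n)\omega\big|=|(\nabla n)\omega| .
\]
Thus $|\nabla n|=|\nabla u|$ and $\|\nabla n\|=\|\nabla u\|$. Moreover $\|\nabla n\|\leq\kappa|\nabla n|$, since $\nabla n$ maps into $n^\perp\simeq\R^{d-1}$. Subtracting the finite quantity $\int\|\nabla n\|=\int\|\nabla u\|$ from both sides of \eqref{e:key} gives
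\[
|D^sn|(\Omega)\leq\frac2\pi\,\kappa\int_\Omega|\nabla u|\,dx+\Big(1+\frac2\pi\Big)|D^su|(\Omega).
\]
Adding $\int|\nabla n|=\int|\nabla u|$ yields \eqref{e:eucl}. Optimality was shown in Section~\ref{s:optim}.
\end{proof}

The proofs of the three theorems are complete, up to Proposition~\ref{p:crofton}. The next two remarks relate them to the formulation in \cite[Theorem~4.1]{IL}.

\begin{remark}[The constant $C^a$]\label{r:constant}
Let $k=\min(N,d-1)$, and let $\lambda_1,\dots,\lambda_k$ be the squared singular values of $A\in\R^{(d-1)\times N}$. Writing a standard Gaussian vector $\gamma$ in polar coordinates gives
\[
\|A\|=\frac{\mathbb E|A\gamma|}{\mathbb E|\gamma_1|}=\sqrt{\frac\pi2}\;\mathbb E\Big(\sum_{i=1}^k\lambda_i\gamma_i^2\Big)^{1/2}.
\]
So $\|A\|=\|A^T\|$, where the latter is defined by averaging over $\mathbb S^{d-2}$. Since $\int_{\mathbb S^{d-2}}|\xi_1|\,d\h^{d-2}=\h^{d-1}(\sphere)/\pi$, we obtain
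\[
1+\frac2\pi\,\kappa=1+\frac2{\h^{d-1}(\sphere)}\,\sup_{|A|=1}\int_{\mathbb S^{d-2}}|A^T\xi|\,d\h^{d-2}(\xi),
\]
which is the definition of $C^a(N,d)$ in \cite{IL}. The Gaussian expression is concave and symmetric in the $\lambda_i$, so the maximum is attained at $\lambda_i=1/k$. Hence $\kappa=\sqrt{\pi/k}\;\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$.
\end{remark}

\begin{remark}[Other embeddings]
Let $\Psi\colon\RP\to\R^D$ be any smooth isometric embedding. Let $C^j(\Psi)$ be the least constant for which the left side of \eqref{e:twoe} is at most $C^j(\Psi)|\Psi([p])-\Psi([q])|$. Then \eqref{e:eucl} holds with $\Psi(u)$ in place of $u$ and with $C^j(\Psi)$ in front of the jump part.

Indeed, the proof of \eqref{e:dir} applies to every open subset of $\Omega$ and to either embedding. By outer regularity, with $J_u$ the jump set of $u$,
\[
\int|D_\omega n_a|(\Omega)\,da\leq\Big(1+\frac2\pi\Big)|D_\omega u|(\Omega\setminus J_u)+C^j(\Psi)\,|D_\omega\Psi(u)|(J_u).
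\]
Write $u=G(\Psi(u))$, where $G$ is $\Psi^{-1}$ composed with the nearest-point projection onto $\Psi(\RP)$. On $\Psi(\RP)$ the differential of $G$ has operator norm $1$. The chain rule \cite[Theorem~3.96]{AFP} therefore gives $|D_\omega u|\leq|D_\omega\Psi(u)|$ on $\Omega\setminus J_u$. The proof now ends as above, since $|(\nabla\Psi(u))\omega|=|(\nabla n)\omega|$ by isometry.
\end{remark}

\appendix

\section{A Crofton formula for the intrinsic energy}\label{a:crofton}

We use the usual reduction of nonlocal energies to difference quotients. For the scalar limit formula, see \cite{BBM,D} and, for a recent treatment along these lines, \cite{LW}.

\begin{proof}[Proof of Proposition~\ref{p:crofton}]
Let $\chi_a=\mathbf 1_{\{a\cdot w\geq0\}}$. By \eqref{e:sep},
\[
\dist(w(x),w(y))=\pi\int|\chi_a(x)-\chi_a(y)|\,da .
\]
As $\Omega$ is convex, $\Omega_{h,\omega}=\Omega\cap(\Omega-h\omega)$. The polar coordinates $y=x+h\omega$ then give
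\[
E_\eps(w)=\pi\int_{\R^N}H(|z|)\,\rho_\eps(|z|)\,dz,\qquad H(h)=\iint\Delta_{h,\omega}(\chi_a)\,d\omega\,da .
\]
By Lemma~\ref{l:diff} and Fatou's lemma, $H(h)\leq L$ and $H(h)\to L$ as $h\to0$, where
\[
L=\iint|D_\omega\chi_a|(\Omega)\,d\omega\,da=K_N\int|D\chi_a|(\Omega)\,da\in[0,\infty].
\]
For $\chi_a\in BV$, the second equality comes from the polar decomposition of $D\chi_a$. For $\chi_a\notin BV$, the directions of finite variation lie in a proper linear subspace, so both integrands are infinite for almost every $\omega$. Since the probability measures $\rho_\eps(|z|)\,dz$ concentrate at $0$, we conclude that $E_\eps(w)\to\pi L$.
\end{proof}

\end{document}
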